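\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,microtype,hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cosys}{\operatorname{cosys}}
\newcommand{\cobound}{\operatorname{cobound}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Coboundary expansion of coset complexes via walks on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman, Oppenheim and Weinberger proved that the coset complexes of $\SL_{n+1}(\F_p[t]/\langle t^s\rangle)$ are coboundary expanders with non-Abelian coefficients. The heart of their theorem is the vanishing of the first cohomology over groups with no element of order $p$. We give a short proof of this vanishing, in the same generality. It consists of a lemma on groups with three generators and one induction on the length of walks around a cycle.
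\end{abstract}

\section{Introduction}

In this paper we give a simpler proof of the theorem of Kaufman, Oppenheim and Weinberger \cite{KOW} that a variant of the coset complexes of \cite{KO18,KO23} has $1$-coboundary expansion over any given finite group, once the characteristic is large enough.

\subsection{Our contribution}

For $n\ge 3$, a prime $p$ and $s>3n$, let $X^{(s)}_{n,p}$ be the $n$-dimensional coset complex of $\SL_{n+1}(\F_p[t]/\langle t^s\rangle)$ studied in \cite{KOW}. We recall its definition in Section \ref{KO subsec}.

\begin{theorem}[Main Theorem, see Theorems \ref{vanishing thm} and \ref{expansion thm}]
Let $n\ge3$, let $p$ be an odd prime and let $\Lambda$ be a group with no element of order $p$. Then $H^1(X^{(s)}_{n,p},\Lambda)=0$ for every $s>3n$. If $p$ is large enough in terms of $n$, then the family $\{X^{(s)}_{n,p}\}_{s>3n}$ has bounded degree and uniform $1$-coboundary expansion over $\Lambda$.
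\end{theorem}

The hypothesis on $\Lambda$ holds whenever $|\Lambda|<p$. Our contribution is the proof of the vanishing statement, given in Sections \ref{lifting sec}--\ref{main sec}. Its only outside input is the classical description of the Steinberg group of a local ring.

The step from vanishing to expansion is the usual local-to-global one. It needs a bound on the links, which \cite{KOW} obtains by referring to an adaptation of \cite{KO21}. So as not to depend on that reference, we prove the bound in the appendix. The appendix plays no part in the vanishing theorem.

\subsection{Significance of the theorem}

Coboundary expansion goes back to Linial and Meshulam \cite{LM} and Gromov \cite{Gro}. Over symmetric groups it governs list agreement tests \cite{GK} and agreement tests with low soundness \cite{BM,DDswap}, and the latter lead to PCPs of quasi-linear length \cite{BMV}. The first bounded degree complexes supporting such tests were quotients of symplectic buildings \cite{BLM,DDL}. O'Donnell and Singer \cite{OS25} then showed that the complexes $X^{(s)}_{n,p}$ can replace them. The global ingredient in their work is the vanishing theorem, which they quote from \cite{KOW}.

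\subsection{Comparison to similar results}

The closest work is \cite{KOW}, and we take two ideas from it: to aim for the Steinberg relations, and to force a missing relation by showing that its failure is $p$-torsion. The proof in \cite{KOW} starts from Splitthoff's finite presentation \cite{Spl} and from a presentation of unipotent groups. It descends from the universal cover through a tower of quotients, using an induction on the rank for ``pre-chamber groups'' and a propagation theorem for Weyl chambers of $A_n$.

We use none of these steps. We work in one fixed group and construct the root elements for all polynomials at once. The one fact that we quote, Theorem \ref{St thm}, is also implicit in \cite{KOW}, where congruence subgroups are normally generated by elementary matrices.

Lemma \ref{three lemma} is essentially the $4\times4$ case of the presentation of Biss and Dasgupta \cite{BD}, for which we give a short proof. Lemma \ref{cocycle lemma} is a cochain version of a criterion of Abels and Holz \cite{AH}. Generating root elements from an affine Dynkin diagram is a familiar theme in Kac--Moody theory, see e.g.\ \cite{All}. For the related Kac--Moody--Steinberg complexes, non-Abelian expansion is studied in \cite{OV,DOV}, and \cite{OAI} proves vanishing over $\F_2$ in higher degrees using twin buildings and homological stability. Those works concern different complexes.

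\subsection{Proof overview}

Write $G=\SL_{n+1}(\F_p[t]/\langle t^s\rangle)$ and let $K_0,\dots,K_n$ be the subgroups defining the complex.

\paragraph{From cocycles to lifts.} A cocycle lifts each $K_i$ to the wreath product $\Lambda^G\rtimes G$. It is a coboundary if these lifts extend to $G$. Since $\Lambda^G$ has no element of order $p$, lifts that generate a $p$-group satisfy the same relations as the matrices below them. So we never have to compute a relation. We only have to show that certain subgroups are $p$-groups.

\paragraph{From pairs to triples.} Take three lifted elementary matrices whose positions contain no oriented cycle. If every two of them generate a $p$-group, then so do all three.

\paragraph{Propagation along walks.} The given lifts sit on the edges of an oriented $(n+1)$-cycle. We attach an iterated commutator to each non-closed walk on this cycle. Cutting the longer of two walks turns a pair into a triple, and so by induction every non-opposite pair generates a $p$-group. The Steinberg relations follow.

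\section{Background}

We write $[x,y]=xyx^{-1}y^{-1}$. A \emph{$p$-group} is a group in which the order of every element is a power of $p$.

\subsection{Coboundary and cosystolic expansion with general group coefficients}

Let $X$ be a finite pure simplicial complex and $\Lambda$ a group. A $0$-cochain is a function $\psi$ from the vertices to $\Lambda$. A $1$-cochain is a function $\phi$ from the oriented edges to $\Lambda$ with $\phi(v,u)=\phi(u,v)^{-1}$. Put
\[
d_0\psi(u,v)=\psi(u)\psi(v)^{-1},\qquad d_1\phi(u,v,w)=\phi(u,v)\phi(v,w)\phi(w,u).
\]
Let $B^0$ be the set of constant $0$-cochains, $B^1$ the image of $d_0$, and $Z^k$ the set of $k$-cochains $\phi$ with $d_k\phi\equiv1$. We write $H^1(X,\Lambda)=0$ if $Z^1=B^1$.

A random $k$-face is a uniform $k$-face of a uniform top-dimensional face. Let $\|\phi\|$ be the probability that $\phi\neq1$ on a random face of the relevant dimension. Define
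\[
h^k_{\cobound}(X,\Lambda)=\inf_{\phi\notin B^k}\frac{\|d_k\phi\|}{\min_{\phi'\in B^k}\|\phi\phi'^{-1}\|},
\]
and define $h^k_{\cosys}$ in the same way with $Z^k$ in place of $B^k$. The complex is a \emph{$(\Lambda,\beta)$ $1$-coboundary expander} if $h^0_{\cobound}\ge\beta$ and $h^1_{\cobound}\ge\beta$. It is a \emph{$\lambda$-one-sided local spectral expander} if the weighted random walk on the $1$-skeleton of $X$, and of every link of dimension at least $1$, has second eigenvalue at most $\lambda$.

\begin{theorem}[Dikstein--Dinur {\cite[Theorem 8]{DDcosys}}]\label{DD thm}
Let $X$ be a $\lambda$-one-sided local spectral expander of dimension at least $3$ and $\Lambda$ any group. If every vertex link $X_v$ has $h^1_{\cobound}(X_v,\Lambda)\ge\beta_0$, then
\[
h^1_{\cosys}(X,\Lambda)\ge\frac{(1-\lambda)\beta_0}{24}-e\lambda,\qquad e=2.718\ldots
\]
\end{theorem}

\subsection{The Kaufman--Oppenheim coset complexes}\label{KO subsec}

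Given a group $G$ with subgroups $K_i$, the \emph{coset complex} $\CC(G,\{K_i\})$ has a vertex of color $i$ for each coset $gK_i$. Its faces are the sets $\{gK_i: i\in I\}$, where $g\in G$ and $I$ is a set of colors.

From now on $n\ge3$, $s>3n$ and $p$ is an odd prime. Put
\[
m=n+1,\qquad R=\F_p[t]/\langle t^s\rangle,\qquad V=\{r\in R:\deg r\le3\},\qquad G=\SL_m(R).
\]
Matrix indices are taken in $\Z/m$. For $i\ne j$, let $e_{i,j}(r)$ be the elementary matrix with $r$ in position $(i,j)$. Define
\[
K_i=\langle e_{j,j+1}(r): j\ne i,\ r\in V\rangle,\qquad X^{(s)}_{n,p}=\CC(G,\{K_i\}_{i\in\Z/m}).
\]
(In \cite{KOW} the cosets in a face are only required to meet in pairs. This gives the same complex, see Section \ref{structure subsec}.)

Each $K_i$ is unitriangular after a rotation of the indices. It is a finite $p$-group whose order does not depend on $s$, and each vertex lies in at most $|K_0|$ top-dimensional faces. Since $R$ is local, $G$ is generated by elementary matrices, and hence by the $K_i$.

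\begin{theorem}\label{local thm}
There is $\beta_0=\beta_0(n)\in(0,1]$ such that the following holds for $p>n^2$ and $s>3n$.
\begin{enumerate}
\item $X^{(s)}_{n,p}$ is a $\frac1{\sqrt p-n+1}$-one-sided local spectral expander.
\item Every vertex link has $h^1_{\cobound}\ge\beta_0$ over every group.
\end{enumerate}
\end{theorem}

Up to the choice of $V$, the first part is from \cite{KO18,KO23} and the second, over $\F_2$, is from \cite{KO21}. Both are proved in the appendix.

\subsection{The Steinberg group}

The group $\St_m(R)$ has generators $x_{i,j}(r)$, for $i\ne j$ and $r\in R$, and relations
\begin{align}
x_{i,j}(r)x_{i,j}(r')&=x_{i,j}(r+r'),\label{St1}\\
[x_{i,j}(r),x_{k,l}(r')]&=1&&(j\ne k,\ l\ne i),\label{St2}\\
[x_{i,j}(r),x_{j,k}(r')]&=x_{i,k}(rr')&&(i,j,k\text{ distinct}).\label{St3}
\end{align}
It maps onto $G$ by $x_{i,j}(r)\mapsto e_{i,j}(r)$.

\begin{theorem}\label{St thm}
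The kernel of $\St_m(R)\to G$ is a $p$-group.
\end{theorem}

Indeed, for a commutative local ring and $m\ge3$ this kernel is generated by the Steinberg symbols $\{u,v\}$, $u,v\in R^\times$ \cite{Ste}. The symbols are central and bimultiplicative, and they are trivial for $u,v\in\F_p^\times$ \cite[\S9]{Mil}. Every unit of $R$ is an element of $\F_p^\times$ times a unit of $p$-power order, so every symbol has $p$-power order. (The kernel is in fact trivial \cite{DS}.)

\section{Cohomology of coset complexes and lifts}\label{lifting sec}

\begin{definition}
Let $\pi:E\to G$ be a homomorphism. A \emph{local section} of $\pi$ is a map $\sigma:\bigcup_iK_i\to E$ that satisfies $\pi(\sigma(h))=h$ and is a homomorphism on each $K_i$.
\end{definition}

The wreath product $\Lambda^G\rtimes G$ consists of the pairs $(f,h)$ with $f:G\to\Lambda$ and $h\in G$. Its product is $(f,h)(f',h')=(g\mapsto f(g)f'(gh),\,hh')$.

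\begin{lemma}\label{cocycle lemma}
If every local section of $\Lambda^G\rtimes G\to G$ extends to a homomorphism defined on $G$, then $H^1(X^{(s)}_{n,p},\Lambda)=0$.
\end{lemma}

\begin{proof}
Let $\phi\in Z^1$ and set $\phi(v,v)=1$. Then $\phi(u,v)\phi(v,w)=\phi(u,w)$ whenever $u,v,w$ lie in a common face. For $h\in K_i$ we have $gK_i=ghK_i$, and we define
\[
f_h(g)=\phi(gK_0,gK_i)\,\phi(gK_i,ghK_0).
\]
If also $h\in K_j$, then the cocycle identity in the top faces given by $g$ and by $gh$ shows that $i$ may be replaced by $j$. For $h,h'\in K_i$ the two middle factors of $f_h(g)f_{h'}(gh)$ cancel, leaving $f_{hh'}(g)$. Thus $h\mapsto(f_h,h)$ is a local section.

Extend it to a homomorphism on $G$. Since the $K_i$ generate $G$, the extension has the form $g\mapsto(f_g,g)$. The function $F(g)=f_g(1)$ satisfies $F(gh)=F(g)f_h(g)$. Therefore
\[
\psi(gK_i)=F(g)\,\phi(gK_0,gK_i)
\]
is unchanged when $g$ is replaced by $gh$ with $h\in K_i$, so it defines a $0$-cochain. On each edge, $\psi(gK_i)^{-1}\psi(gK_j)=\phi(gK_i,gK_j)$. Hence $\phi=d_0(\psi^{-1})$.
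\end{proof}

\section{Groups with three generators}

\begin{lemma}\label{three lemma}
Let $a,b,c$ be elements of a group. Assume that $[a,c]=1$ and that $\langle a,b\rangle$ and $\langle c,b\rangle$ are nilpotent of class at most $2$.
\begin{enumerate}
\item The elements $[a,b]^2$ and $[c,b]^2$ commute.
\item If $a^p=b^p=c^p=1$, with $p$ an odd prime, then $\langle a,b,c\rangle$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=[a,b]$, $f=[c,b]$ and $b_{i,j}=(a^ic^j)b(a^ic^j)^{-1}$. Then $b$ commutes with $d$ and $f$, and $b_{i,0}=d^ib$, $b_{0,j}=f^jb$. Conjugate the identity $b_{0,1}b_{0,-1}=b^2$ by $a$, and the identity $b_{-1,0}b_{1,0}=b^2$ by $c^{-1}$. This gives
\[
b_{1,1}\,b_{-1,-1}^{-1}=(b_{1,1}b_{1,-1})(b_{-1,-1}b_{1,-1})^{-1}=b_{1,0}^2\,b_{0,-1}^{-2}=d^2f^2.
\]
The left side is symmetric in $a$ and $c$, so it also equals $f^2d^2$. This proves the first part.

In the second part $d^p=[a^p,b]=1$ and likewise $f^p=1$. As $p$ is odd, $d$ and $f$ commute, and so every $b_{i,0}$ commutes with every $b_{0,j}$. Conjugating by $\langle a,c\rangle$ shows that all the $b_{i,j}$ commute. They generate a normal Abelian $p$-subgroup of $\langle a,b,c\rangle$, and the quotient is an image of the $p$-group $\langle a,c\rangle$.
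\end{proof}

In the rest of this section and in the next one, $\pi:E\to G$ is a homomorphism whose kernel has no element of order $p$. We use this assumption in the following form.

\begin{observation}\label{injective obs}
The map $\pi$ is injective on every $p$-subgroup of $E$.
\end{observation}

We say that $x\in E$ has \emph{type} $(i,j)$ if $\pi(x)\in e_{i,j}(R)$. The types $(i,j)$ and $(j,i)$ are \emph{opposite}.

\begin{lemma}\label{triple lemma}
Let $i,j,k$ be distinct, and let $x,y,z\in E$ have types $(i,j)$, $(j,k)$, $\tau$, where $\tau\notin\{(j,i),(k,j),(k,i)\}$. If every two of $x,y,z$ generate a $p$-group, then so do all three.
\end{lemma}

\begin{proof}
By Observation \ref{injective obs}, any two of the elements satisfy the same relations as their images. No two of the types are opposite, so each pair generates a group of class at most $2$. Also $x^p=y^p=z^p=1$.

Suppose that $z$ commutes with neither $x$ nor $y$. By \eqref{St2}, $\tau$ starts at $j$ or ends at $i$, and it also starts at $k$ or ends at $j$. This forces $\tau=(k,i)$, which is excluded. So $z$ commutes with $x$ or with $y$, and Lemma \ref{three lemma} applies.
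\end{proof}

\section{Propagation along walks}

Fix a local section $\sigma$ of $\pi$. We view $\Z/m$ as an oriented cycle.

\begin{definition}
A \emph{walk} is a tuple $\omega=(i;r_1,\dots,r_\ell)$ with $i\in\Z/m$, $r_1,\dots,r_\ell\in V$ and $m\nmid\ell$. It starts at the vertex $i$ and takes $|\omega|=\ell$ forward steps, labelled $r_1,\dots,r_\ell$. Its \emph{type} is $(i,i+\ell)$ and its \emph{matrix} is $e_\omega=e_{i,i+\ell}(r_1\cdots r_\ell)$.

A \emph{cut} of $\omega$ is a decomposition $\omega=\omega'\omega''$ into two consecutive walks, made at a vertex different from both endpoints of $\omega$.
\end{definition}

For every cut we have $e_\omega=[e_{\omega'},e_{\omega''}]$. A walk of length $2$ has exactly one cut. A walk of length at least $3$ visits at least four vertices, because $m\ge4$, so it has cuts at two different vertices.

\begin{proposition}\label{walk prop}
There are elements $x_\omega\in\pi^{-1}(e_\omega)$, one for each walk, such that $x_\omega=\sigma(e_\omega)$ when $|\omega|=1$, and:
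\begin{enumerate}
\item[(a)] $x_\omega=[x_{\omega'},x_{\omega''}]$ for every cut $\omega=\omega'\omega''$;
\item[(b)] $\langle x_\omega,x_\eta\rangle$ is a $p$-group whenever the types of $\omega$ and $\eta$ are not opposite.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $L$, we define $x_\omega$ and prove (a) for $|\omega|\le L$, and we prove (b) for $|\omega|+|\eta|\le L$. For $L=1$ there is nothing to prove. Let $L\ge2$.

(a) Let $|\omega|=L$. We show that all cuts give the same commutator, and take this commutator as $x_\omega$. We may assume $L\ge3$. It is enough to compare cuts at different vertices, since two cuts at the same vertex can both be compared with a cut at another one.

Two such cuts split $\omega$ as $\omega_1\omega_2\omega_3$, with types $(i,j)$, $(j,k)$, $(k,l)$ and $i,j,k,l$ distinct. Any two of the pieces have total length less than $L$. By induction and Lemma \ref{triple lemma}, the group $\langle x_{\omega_1},x_{\omega_2},x_{\omega_3}\rangle$ is a $p$-group. By (a) for shorter walks, it contains both $[x_{\omega_1\omega_2},x_{\omega_3}]$ and $[x_{\omega_1},x_{\omega_2\omega_3}]$. Both map to $e_\omega$, so they are equal by Observation \ref{injective obs}.

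(b) Let $|\omega|+|\eta|=L$ with $|\omega|\ge|\eta|$. If $|\omega|=1$, then $e_\omega$ and $e_\eta$ lie in a common $K_i$, and $\sigma(K_i)$ is a $p$-group. Otherwise let $\omega$ have type $(i,k)$ and let $\eta$ have type $\tau\ne(k,i)$. We claim that $\omega$ has a cut at a vertex $j$ with
\[
\tau\notin\{(j,i),(k,j)\}.
\]
Since $\tau\ne(k,i)$, this condition excludes at most one $j$, which settles the case $|\omega|\ge3$. If $|\omega|=2$, then $j=i+1$ and $k=i+2$. A walk of type $(j,i)$ or $(k,j)$ then has length at least $m-1\ge3$, whereas $|\eta|\le2$. This proves the claim.

Let $\omega=\omega'\omega''$ be such a cut. Any two of $\omega',\omega'',\eta$ have non-opposite types and total length less than $L$. By induction and Lemma \ref{triple lemma}, the group $\langle x_{\omega'},x_{\omega''},x_\eta\rangle$ is a $p$-group. It contains $x_\omega$ by (a).
\end{proof}

\section{Vanishing of the first cohomology and coboundary expansion}\label{main sec}

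\begin{theorem}\label{extension thm}
Let $\pi:E\to G$ be a homomorphism whose kernel has no element of order $p$. Then every local section $\sigma$ of $\pi$ extends to a homomorphism $G\to E$.
\end{theorem}

\begin{proof}
Take the elements $x_\omega$ of Proposition \ref{walk prop}, and let $U_{i,j}$ be the subgroup generated by those with $\omega$ of type $(i,j)$. By (b) and Observation \ref{injective obs}, we have $x_\omega^p=1$, and $U_{i,j}$ commutes with $U_{k,l}$ whenever $j\ne k$ and $l\ne i$.

In particular, $U_{i,j}$ is an Abelian $p$-group, so $\pi$ embeds it in $e_{i,j}(R)$. This embedding is onto, because $1,t\in V$ and there are arbitrarily long walks of each type. Let $x_{i,j}(r)\in U_{i,j}$ be the element above $e_{i,j}(r)$. These elements satisfy \eqref{St1} and \eqref{St2}.

Let $i,j,k$ be distinct. By (a), the commutator of a generator of $U_{i,j}$ with a generator of $U_{j,k}$ lies in $U_{i,k}$. Since $U_{i,k}$ commutes with both groups, $[U_{i,j},U_{j,k}]\subseteq U_{i,k}$. Applying $\pi$ gives \eqref{St3}.

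We obtain a homomorphism $\St_m(R)\to E$. It sends the kernel of $\St_m(R)\to G$ into $\Ker\pi$. The image of this kernel is a $p$-group by Theorem \ref{St thm}, so it is trivial. The homomorphism therefore factors through $G$. It agrees with $\sigma$ on the matrices $e_{j,j+1}(r)$ with $r\in V$, and hence on every $K_i$.
\end{proof}

\begin{theorem}\label{vanishing thm}
Let $n\ge3$ and $s>3n$, and let $p$ be an odd prime. If $\Lambda$ is a group with no element of order $p$, then $H^1(X^{(s)}_{n,p},\Lambda)=0$.
\end{theorem}

\begin{proof}
The kernel $\Lambda^G$ of $\Lambda^G\rtimes G\to G$ has no element of order $p$. Apply Theorem \ref{extension thm} and Lemma \ref{cocycle lemma}.
\end{proof}

\begin{remark}
The proof uses nothing about $V$ except that it contains $1$ and $t$. It therefore also applies to the original complexes of \cite{KO18}, where $V$ consists of the polynomials of degree at most $1$.
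\end{remark}

\begin{theorem}\label{expansion thm}
For every $n\ge3$ there are $p_0$ and $\beta>0$ with the following property. Let $p\ge p_0$ be a prime and let $\Lambda$ be a group with no element of order $p$, for instance a finite group with $|\Lambda|<p$. Then the complexes $X^{(s)}_{n,p}$, $s>3n$, are $(\Lambda,\beta)$ $1$-coboundary expanders of uniformly bounded degree.
\end{theorem}

\begin{proof}
The degree is at most $|K_0|$. Take $\beta_0$ from Theorem \ref{local thm}, and choose $p_0>n^2$ so that $\lambda=1/(\sqrt p-n+1)\le\beta_0/300$ for $p\ge p_0$. By Theorems \ref{vanishing thm} and \ref{DD thm},
\[
h^1_{\cobound}=h^1_{\cosys}\ge\beta_0/100.
\]
If the fibers of a $0$-cochain $\psi$ have weights $w_a$, then the spectral gap gives
\[
\|d_0\psi\|\ge(1-\lambda)\sum_aw_a(1-w_a)\ge(1-\lambda)(1-\max_aw_a).
\]
Thus $h^0_{\cobound}\ge1-\lambda$, and we may take $\beta=\beta_0/100$.
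\end{proof}

\appendix
\section{Expansion of the links}

Here we prove Theorem \ref{local thm}. The methods are known ones: trickling down as in \cite{KO18}, and the cone method as in \cite{Gro,KO21,DDswap}. The use of Lemma \ref{three lemma} in Step 1 below is similar to the lifting of relations in \cite{OS24}. Bounds that are uniform in $n$, for suitable restrictions of the links, are proved in \cite{OS25}.

\subsection{Structure of the links and spectral expansion}\label{structure subsec}

For $\emptyset\neq I\subseteq\Z/m$, consider the matrices with $1$ on the diagonal whose $(a,a+\ell)$ entry, for $1\le\ell\le n$, has degree at most $3\ell$ and vanishes if $I$ meets $\{a,\dots,a+\ell-1\}$. By \eqref{St3}, they form the group generated by the $e_{j,j+1}(V)$ with $j\notin I$. Hence this group is $K_I=\bigcap_{i\in I}K_i$. The link of a face with color set $I$ is $\CC(K_I,\{K_I\cap K_j\}_{j\notin I})$. When its dimension is at least $1$, these subgroups generate $K_I$, so the link is connected. The whole complex is connected for the same reason.

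We check that cosets which meet in pairs have a common element. By induction and symmetry, it suffices to treat a coset $gK_0$ that meets $K_i$ for all $i\in I$, where $0\notin I$. Each element of $K_i$ is a lower unitriangular element of $K_i$ times an element of $K_0$. But $gK_0$ contains at most one lower unitriangular matrix, so that matrix lies in $K_I$.

\begin{proof}[Proof of Theorem \ref{local thm}(1)]
A $1$-dimensional link whose two colors are not adjacent in $\Z/m$ is complete bipartite. Otherwise it is the coset graph of a Heisenberg group. Its two sides are copies of $V\times V'$, where $V'$ is the space of polynomials of degree at most $6$, and $(a,c)$ is joined to $(b,c')$ when $c'-c=ab$.

The characters $\chi$ of $V'$ split the normalized adjacency operator between the two sides into the blocks $M_\chi=|V|^{-1}(\chi(ab))_{a,b\in V}$. The block $M_1$ has rank one. For $\chi\ne1$, the subspace $W=\{a:\chi(aV)=1\}$ of $V$ is proper, and $\|M_\chi M_\chi^*\|=|W|/|V|\le1/p$. So the second eigenvalue is at most $\mu=p^{-1/2}$.

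The trickling down theorem \cite{Opp} states that if an $n$-dimensional complex and its links of positive dimension are connected, and its $1$-dimensional links have second eigenvalue at most $\mu<1/n$, then it is a $\frac{\mu}{1-(n-1)\mu}$-one-sided local spectral expander. This is the claimed bound.
\end{proof}

\subsection{Coboundary expansion of the vertex links}

Let $\Bbbk$ be a commutative ring in which $2$ is invertible, and let $V_d\subseteq\Bbbk[t]$ be the polynomials of degree at most $3d$. Let $U$ be the group of upper unitriangular $m\times m$ matrices with $(i,j)$ entry in $V_{j-i}$, for $1\le i<j\le m$. For $1\le l\le n$, let $H_l<U$ consist of the block diagonal matrices with blocks of sizes $l$ and $m-l$. Put $Y(\Bbbk)=\CC(U,\{H_l\})$. Every vertex link of $X^{(s)}_{n,p}$ is isomorphic to $Y(\F_p)$.

\begin{lemma}\label{sc lemma}
The complex $Y(\Bbbk)$ is connected and simply connected.
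\end{lemma}

\begin{proof}
The $H_l$ generate $U$. Let $\widetilde U$ be their free product, amalgamated along their intersections. By \cite[Theorem 2.4]{AH}, it suffices to show that $\widetilde U\to U$ is injective.

For $(i,j)\ne(1,m)$, the matrix $e_{i,j}(r)$ lies in $H_1$ or $H_n$ and so defines an element $x_{i,j}(r)\in\widetilde U$. Let $A$ be generated by the $x_{1,j}(r)$ and $C$ by the $x_{j,m}(r)$, for $1<j<m$. Both groups are Abelian and are normalized by $B=H_1\cap H_n$. Together, $A$, $B$ and $C$ generate $\widetilde U$.

\emph{Step 1: $x_{1,j}(r)$ commutes with $x_{i,m}(r')$ for distinct $1<i,j<m$.} If $j<i$, this holds in $H_j$. Let $i<j$, and take $u\in V_{i-1}$, $w,w'\in V_{j-i}$ and $v\in V_{m-j}$. Write $P(w,w')$ for the statement that $x_{1,j}(uw)$ commutes with $x_{i,m}(w'v)$.

Lemma \ref{three lemma}(1), applied to $x_{1,i}(u)$, $x_{i,j}(w/2)$ and $x_{j,m}(v)$, gives $P(w,w)$. Using this for $w$, $w'$ and $w+w'$ shows that $P(w,w')$ and $P(w',w)$ are equivalent.

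It is enough to prove $P(t^\gamma,t^{\gamma'})$ for all monomials $u=\lambda t^\alpha$. We use induction on $|\gamma-\gamma'|$, the case $\gamma=\gamma'$ being known. If $\alpha>0$, we may assume $\gamma<\gamma'$ by the symmetry above, and we move a factor $t$ from $u$ to $t^\gamma$. If $\alpha=0$, we may assume $\gamma>\gamma'$, and we move a factor $t$ from $t^\gamma$ to $u$. In both cases $ut^\gamma$ is unchanged and $|\gamma-\gamma'|$ decreases.

\emph{Step 2: the corner entry.} Put $z_j(u,v)=[x_{1,j}(u),x_{j,m}(v)]$. For $1<i<j<m$, conjugate the identity $x_{i,m}(wv)=[x_{i,j}(w),x_{j,m}(v)]$ by $x_{1,i}(u)$. By Step 1 the result is
\begin{equation}\label{assoc}
z_i(u,wv)=z_j(uw,v).
\end{equation}
So for monomials $u,v$, the element $z_j(u,v)$ can be written both as a value of $z_2$ and as a value of $z_3$ on monomials. By Step 1, the values of $z_j$ commute with $x_{1,l}(r)$ and $x_{l,m}(r)$ for $l\ne j$. Hence all these elements are central in $\langle A,C\rangle$. It follows that $z_2$ is biadditive and that $\langle A,C\rangle=ACZ$, where $Z$ is generated by the values of $z_2$ on monomials.

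Let $u,v$ be monomials and $w\in\Bbbk\cup\{t\}$, with $uw\in V_1$ and $wv\in V_{m-2}$. Factor $v=w'v'$ with $w',ww'\in V_1$ and $v'\in V_{m-3}$. Then \eqref{assoc} gives
\[
z_2(uw,v)=z_3(uww',v')=z_2(u,wv).
\]
Thus $z_2(\lambda t^\alpha,\mu t^\gamma)$ depends only on $\alpha+\gamma$ and $\lambda\mu$, and it is additive in $\lambda\mu$. Therefore $Z$ embeds in $e_{1,m}(V_n)$.

Finally, $\widetilde U=BACZ$. The four factors embed in $U$ and occupy disjoint sets of matrix entries, so $\widetilde U\to U$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local thm}(2)]
We first obtain bounds that do not depend on $p$. Take $\Bbbk=\prod_p\F_p$, the product over all odd primes. A face of $Y(\Bbbk)$ with given colors is the same as a choice of one face with these colors in each $Y(\F_p)$.

Fix two colors, and choose in each $Y(\F_p)$ two vertices of these colors at maximal distance. By Lemma \ref{sc lemma}, the resulting two vertices of $Y(\Bbbk)$ are joined by a path, and this path projects to every $Y(\F_p)$. So all the $Y(\F_p)$ have diameter at most some $D=D(n)$.

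Similarly, fix a sequence of colors, and choose in each $Y(\F_p)$ a closed path with these colors whose contraction needs the most triangles. Contract the resulting closed path in $Y(\Bbbk)$ and project. This gives $M=M(n)\geq1$ such that every closed path of length at most $2D+1$ in any $Y(\F_p)$ can be contracted across at most $M$ triangles.

Now work in $Y(\F_p)$. Choose paths $Q_v$ of length at most $D$ from a base vertex to each vertex $v$. For each edge $uv$, choose a set $T_{uv}$ of at most $M$ triangles that contracts the closed path $Q_u\,(u,v)\,Q_v^{-1}$. Given a $1$-cochain $\phi$ and $g\in U$, let $\psi_g(gv)$ be the product of $\phi$ along $gQ_v$. Then
\[
\phi(gu,gv)=\psi_g(gu)^{-1}\psi_g(gv)
\]
unless $d_1\phi\ne1$ on some triangle of $gT_{uv}$.

For a fixed triangle $T$ and a uniform $g\in U$, the triangle $gT$ is uniform among those with the colors of $T$. So $d_1\phi\ne1$ on $gT$ with probability at most $\binom n3\|d_1\phi\|$. Hence, for some $g$, the cochain $\phi$ is within distance $M\binom n3\|d_1\phi\|$ of the coboundary $d_0(\psi_g^{-1})$. Take $\beta_0=1/\bigl(M\binom n3\bigr)$.
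\end{proof}

\end{document}
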